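\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\B}{\mathbb B^d}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The dual of the positive Schur class]{A direct computation of the dual of the positive Schur class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.~T. Jury's theorem that the positive Schur class on the unit ball is dual to the class of Herglotz transforms of the $d$-shift. Both halves of the duality are read off from the action of the backward shift on kernel functions, with one application of the Hahn-Banach theorem. The argument needs no dilation theorem, no von Neumann inequality, and no duality theory for spaces of holomorphic functions. We also give an explicit rational function which separates the two classes.
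\end{abstract}
\maketitle

\section{Introduction}

The Herglotz theorem says that, up to imaginary constants, the holomorphic functions of positive real part in the disk are the integrals
$$
f(z)=\int_{\mathbb T}\frac{1+z\overline\zeta}{1-z\overline\zeta}\,d\mu(\zeta),\qquad \mu\ge0 .
$$
In the ball $\B\subset\mathbb C^d$, $d>1$, this one class splits into several. The largest is the class $O^+$ of all holomorphic $f$ with $\Re f\geq0$. Integrating $(1+\langle z,\zeta\rangle)/(1-\langle z,\zeta\rangle)$ against finite positive measures on the sphere, and adding imaginary constants, gives a smaller class $M^+$. Between them lies the \emph{positive Schur class} $S^+$, defined by requiring that
$$
K_f(z,w)=\frac{f(z)+\overline{f(w)}}{1-\langle z,w\rangle}
$$
be a positive semidefinite kernel.

McCarthy and Putinar \cite[Section 8]{MP} showed that $M^+$ and $O^+$ are dual cones for a Fantappi\`e pairing, and asked whether $S^+$ is its own dual. Jury answered this, for a slightly modified pairing, by introducing the class $R^+$ of functions obtained by applying positive functionals to the Herglotz kernel of the $d$-shift. (The definitions are recalled below.)

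\begin{thm}[{\cite[Theorem 3.4]{J}}]\label{T:jury}
Modulo imaginary constants, $R^{+*}=S^+$ and $S^{+*}=R^+$.
\end{thm}

The proof in \cite{J} is the only one we know of. It first describes $R^+$ in terms of arbitrary commuting row contractions, using the GNS construction and Arveson's dilation theorem \cite{A}. The first equality then comes from Drury's von Neumann inequality \cite{D}. The second is deduced from a bipolar theorem, for which one must identify the continuous functionals on the space of holomorphic functions, and show that $R^+$ is closed and invariant under dilations.

The purpose of this note is to show that all of these steps can be dropped. We work with the $d$-shift $S$ alone. Membership of $f$ in $S^+$ and the pairing of $f$ with $R^+$ are both expressed by the operators $\Re f(rS^*)$, and this gives the first equality. For the second, a function in the dual of $S^+$ is itself a positive functional on the operators $\Re p(S^*)$, $p$ a polynomial, and any positive extension of this functional represents it. Beyond elementary facts about Hilbert space and power series, we use only the Hahn-Banach theorem, the Schur product theorem and the integrals of monomials over the sphere.

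The ingredients have precedents. Formulas like \eqref{E:pairing} below occur in \cite{MP} and \cite{J}, and Lemma~\ref{L:kernel} is a form of the standard kernel test for multipliers. The extension step is the classical argument of M.~Riesz and Krein (see \cite[Chapter 2]{Pa}). McCarthy and Putinar use it for $M^+$ \cite[Sections 7 and 8]{MP}, and we carry their use of it over from the sphere to the $d$-shift. Positive functionals on operator systems also represent noncommutative Herglotz functions and functions in $S^+$ in \cite{Po} and \cite{J2}.

Sections 2 and 3 contain the whole proof of Theorem~\ref{T:jury}. Section 4 recovers the accompanying results of \cite{J} on commuting row contractions and on proper inclusions.

\section{The pairings}

Let $O$ be the space of holomorphic functions on $\B$. We use multi-index notation and put $\omega_\alpha=\alpha!/|\alpha|!$. Throughout,
$$
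f(z)=\sum_\alpha a_\alpha z^\alpha,\qquad g(z)=\sum_\alpha b_\alpha z^\alpha,\qquad f_r(z)=f(rz).
$$

\begin{defn}[\cite{J}]
For $f,g\in O$ and $0\le r<1$, set
$$
Q_r(f,g)=f(0)\overline{g(0)}+\sum_\alpha a_\alpha\overline{b_\alpha}\,\omega_\alpha r^{|\alpha|}.
$$
The \emph{dual} $\mathcal C^*$ of a set $\mathcal C\subset O$ consists of the $g\in O$ such that $\Re Q_r(f,g)\ge0$ whenever $f\in\mathcal C$ and $0\le r<1$.
\end{defn}

Note that $Q_r(g,f)=\overline{Q_r(f,g)}$. If $f$ is a polynomial the sum is finite, and we also allow $r=1$. In general it converges absolutely, by the following lemma applied to $f$ and $g$ at radius $\sqrt r$.

\begin{lem}\label{L:conv}
If $f\in O$ and $0\le r<s<1$, then
$$
\sum_\alpha|a_\alpha|\,\omega_\alpha^{1/2}r^{|\alpha|}\le(1-r/s)^{-d}\max_{|z|=s}|f(z)|.
$$
\end{lem}
\begin{proof}
Let $M$ be the maximum, and let $N_n=\binom{n+d-1}{d-1}$ be the number of multi-indices of length $n$. The monomials are orthogonal for normalized surface measure on the sphere, and $z^\alpha$ has squared norm $\omega_\alpha/N_{|\alpha|}$ there \cite[1.4.8 and 1.4.9]{R}. Bessel's inequality for $f_s$ gives $\sum_{|\alpha|=n}|a_\alpha|^2\omega_\alpha s^{2n}\le N_nM^2$. By Cauchy-Schwarz, $\sum_{|\alpha|=n}|a_\alpha|\omega_\alpha^{1/2}\le N_nMs^{-n}$. Multiply by $r^n$ and sum over $n$.
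\end{proof}

The proviso about constants in Theorem~\ref{T:jury}, which is left implicit in \cite{J}, is needed because
\begin{equation}\label{E:const}
\Re Q_r(f+it,g)=\Re Q_r(f,g)+2t\Im g(0)\qquad(t\in\R).
\end{equation}
Thus if $\mathcal C$ contains the imaginary constants, every member of $\mathcal C^*$ is real at the origin. To keep exact account of this we write
$$
\mathcal C_\R=\{f\in\mathcal C: f(0)\in\R\}.
$$

\section{Herglotz transforms and duality}

A \emph{commuting row contraction} is a tuple $T=(T_1,\dots,T_d)$ of commuting Hilbert space operators with $\sum T_jT_j^*\le I$. The map $\Phi(X)=\sum T_jXT_j^*$ preserves order, so
$$
\sum_{|\alpha|=n}\omega_\alpha^{-1}T^\alpha T^{*\alpha}=\Phi^n(I)\le I,
$$
and in particular
\begin{equation}\label{E:norm}
\|T^\alpha\|\le\omega_\alpha^{1/2}.
\end{equation}
By Lemma~\ref{L:conv}, the series $f(rT^*)=\sum a_\alpha r^{|\alpha|}T^{*\alpha}$ therefore converges absolutely for all $f\in O$ and $0\leq r<1$.

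The operator $\langle z,T\rangle=\sum z_jT_j$ has norm at most $|z|$, and the \emph{Herglotz kernel} of $T$ is
$$
H(z,T)=2(I-\langle z,T\rangle)^{-1}-I=I+2\sum_{n\ge1}\sum_{|\alpha|=n}\omega_\alpha^{-1}z^\alpha T^\alpha .
$$
Let $\rho$ be a positive functional on the unital C*-algebra generated by $T$. The \emph{Herglotz transform} $g(z)=\rho(H(z,T))$ has Taylor coefficients
\begin{equation}\label{E:coef}
b_0=\rho(I),\qquad b_\alpha=2\omega_\alpha^{-1}\rho(T^\alpha)\quad(\alpha\ne0).
\end{equation}
Since $\overline{\rho(T^\alpha)}=\rho(T^{*\alpha})$, substitution in the definition of $Q_r$ gives
\begin{equation}\label{E:pairing}
Q_r(f,g)=2\rho(f(rT^*)).
\end{equation}

In the rest of this section only one tuple is used. The Drury-Arveson space $H^2_d$ has orthogonal basis $\{z^\alpha\}$, with $\|z^\alpha\|^2=\omega_\alpha$, and reproducing kernel $k(z,w)=(1-\langle z,w\rangle)^{-1}$. The \emph{$d$-shift} $S=(S_1,\dots,S_d)$ consists of the multiplications by the coordinates, which are bounded since $\omega_\alpha$ is nonincreasing in each index. The vectors $e_z=k(\cdot,\overline z)$, $z\in\B$, span a dense subspace and satisfy
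\begin{equation}\label{E:eig}
S_j^*e_z=z_je_z,\qquad\langle e_z,e_w\rangle=k(z,w).
\end{equation}
By density, a bounded operator $X$ is positive if and only if $\langle Xe_z,e_w\rangle$ is a positive semidefinite kernel. For $X=I-\sum S_jS_j^*$ this kernel is the constant $1$, so $S$ is a commuting row contraction. Let $\mathcal T_d$ be the unital C*-algebra it generates.

\begin{defn}[\cite{J}]
The class $R^+$ consists of the functions $\rho(H(z,S))+it$, where $\rho$ is a positive functional on $\mathcal T_d$ and $t\in\R$.
\end{defn}

Thus $R^+_\R$ is the set of Herglotz transforms of $S$. For an operator $X$ we write $\Re X=\frac12(X+X^*)$.

\begin{lem}\label{L:kernel}
A function $f\in O$ is in $S^+$ if and only if $\Re f(rS^*)\ge0$ for all $0\le r<1$. A polynomial $p$ is in $S^+$ if and only if $\Re p(S^*)\ge0$.
\end{lem}
\begin{proof}
By \eqref{E:eig} we have $f(rS^*)e_z=f(rz)e_z$, and hence
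$$
2\langle\Re f(rS^*)e_z,e_w\rangle=K_{f_r}(z,w).
$$
So $\Re f(rS^*)\ge0$ exactly when $f_r\in S^+$. For polynomials this holds also at $r=1$. If every $f_r$ is in $S^+$, then so is $f$, on letting $r\to1$. Conversely, if $f\in S^+$ then
$$
K_{f_r}(z,w)=K_f(rz,rw)\,\bigl(r^2+(1-r^2)k(z,w)\bigr)
$$
is a product of positive semidefinite kernels, and so is positive semidefinite.
\end{proof}

We can now prove Theorem~\ref{T:jury}, in the following exact form.

\begin{thm}\label{T:main}
For every $d\geq1$,
$$
(R^+_\R)^*=S^+\quad\text{and}\quad(S^+_\R)^*=R^+.
$$
Moreover $R^{+*}=S^+_\R$ and $S^{+*}=R^+_\R$.
\end{thm}
\begin{proof}
By \eqref{E:pairing}, $f\in(R^+_\R)^*$ if and only if $\rho(\Re f(rS^*))\ge0$ for all $r<1$ and all positive $\rho$. Since $\rho$ may be any vector state, this says that $\Re f(rS^*)\ge0$ for all $r<1$. By Lemma~\ref{L:kernel}, $(R^+_\R)^*=S^+$. The symmetry of $\Re Q_r$ and \eqref{E:const} then give $R^+\subset(S^+_\R)^*$.

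Conversely, let $g\in(S^+_\R)^*$. By \eqref{E:const} and symmetry we may subtract $i\Im g(0)$ and assume that $g(0)$ is real. By \eqref{E:const} again, $g\in S^{+*}$. Let $E$ be the real vector space of operators $\Re p(S^*)$, with $p$ a polynomial, and put
$$
\ell(\Re p(S^*))=\tfrac12\Re Q_1(p,g).
$$
If $\Re p(S^*)\ge0$, then $p\in S^+$ by Lemma~\ref{L:kernel}, so the right side is nonnegative (let $r\to1$ in a finite sum). Applying this to $\pm p$ when $\Re p(S^*)=0$, we see that $\ell$ is a well-defined positive functional on $E$.

Since $I\in E$, positivity gives $\ell(X)\le\ell(I)\|X\|$ on $E$. By the Hahn-Banach theorem, $\ell$ extends to the self-adjoint part of $\mathcal T_d$ with the same bound. The extension is positive: if $0\le X\le I$, then $\ell(I-X)\le\ell(I)$, so $\ell(X)\geq0$. Let $\rho$ be its complexification and let $h(z)=\rho(H(z,S))$. By \eqref{E:pairing},
$$
\Re Q_1(p,h)=2\rho(\Re p(S^*))=\Re Q_1(p,g)
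$$
for every polynomial $p$. Taking $p=z^\alpha$ and $p=iz^\alpha$ shows that $g$ and $h$ have the same Taylor coefficients. Hence $g\in R^+$.

Finally, for $\mathcal C=R^+$ or $S^+$ we have $\mathcal C=\mathcal C_\R+i\R$, so by \eqref{E:const} the dual $\mathcal C^*$ consists of the members of $(\mathcal C_\R)^*$ that are real at $0$. This gives the last two equalities.
\end{proof}

The properties of $R^+$ needed for the bipolar argument of \cite{J} now come out as consequences. By Lemma~\ref{L:conv}, each $Q_r(f,\cdot)$ is continuous for locally uniform convergence, and $Q_r(f,g_s)=Q_{rs}(f,g)$. So any dual, and in particular $R^+$, is a closed convex cone invariant under dilations.

\section{Proper inclusions}

We first check that replacing $S$ by other commuting row contractions does not enlarge $R^+$. Theorem~\ref{T:main} therefore holds for either of the two descriptions of $R^+$ in \cite{J}. The isometry in the proof is Drury's \cite{D}.

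\begin{prop}\label{P:rc}
Every Herglotz transform of a commuting row contraction $T$ belongs to $R^+$.
\end{prop}
\begin{proof}
Fix $r<1$, and put $A=rT$, $\Phi(X)=\sum A_jXA_j^*$ and $D=(I-\Phi(I))^{1/2}$. Define
$$
V\xi=\sum_\alpha\omega_\alpha^{-1}z^\alpha\otimes DA^{*\alpha}\xi .
$$
Then $\|V\xi\|^2=\sum_{n\ge0}\langle(\Phi^n(I)-\Phi^{n+1}(I))\xi,\xi\rangle=\|\xi\|^2$, because $\|\Phi^n(I)\|\le r^{2n}$. The operator $S_j^*$ acts on the vectors $\omega_\alpha^{-1}z^\alpha$ by lowering $\alpha_j$ by one, and annihilates those with $\alpha_j=0$. Hence $(S_j^*\otimes I)V=VA_j^*$, and
$$
f(r^2T^*)=V^*(f(rS^*)\otimes I)V.
$$
For $f\in S^+$ this has positive real part, by Lemma~\ref{L:kernel}. By \eqref{E:pairing}, the Herglotz transforms of $T$ lie in $S^{+*}=R^+_\R$.
\end{proof}

In \cite{J} the inequality $R^+\ne S^+$ is obtained indirectly, from an example of Davidson and Pitts on the norms of symmetrized polynomials. Here it follows by inspecting three Taylor coefficients of one function.

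\begin{thm}[{\cite[Theorems 3.5 and 3.6]{J}}]
If $d\ge2$, then
$$
M^+\subsetneq R^+\subsetneq S^+\subsetneq O^+.
$$
\end{thm}
\begin{proof}
Proposition~\ref{P:rc}, applied to multiplication by $\overline{\zeta_1},\dots,\overline{\zeta_d}$ on $L^2(\mu)$, gives $M^+\subset R^+$. The inequality $K_f(z,z)\ge0$ gives $S^+\subset O^+$. For the middle inclusion, regard $S$ as a contractive row matrix $\mathbf S$. Let $G(z)=(I-\langle z,S\rangle)^{-1}$, and let $F(z)$ be the column with entries $z_jG(z)$. Then
\begin{align*}
\tfrac12\bigl(H(z,S)+H(w,S)^*\bigr)
&=G(w)^*\bigl(I-\langle w,S\rangle^*\langle z,S\rangle\bigr)G(z)\\
&=(1-\langle z,w\rangle)G(w)^*G(z)+F(w)^*(I-\mathbf S^*\mathbf S)F(z).
\end{align*}
Applying a positive functional and multiplying by $k(z,w)$ produces a positive semidefinite kernel, by the Schur product theorem. Thus $R^+\subset S^+$.

To separate the classes, consider for $0<t\le2$ the functions
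$$
u^{(t)}(z)=\frac{1+tz_1z_2}{1-tz_1z_2}=1+2tz_1z_2+2t^2z_1^2z_2^2+\cdots .
$$
They lie in $O^+$ since $|2z_1z_2|<1$ on the ball. Up to the factor $2(1-tz_1z_2)^{-1}(1-t\overline{w_1w_2})^{-1}$, the kernel $K_{u^{(t)}}$ equals
$$
(1-t^2z_1z_2\overline{w_1w_2})\,k(z,w)=\langle(I-t^2S_1S_2S_2^*S_1^*)e_z,e_w\rangle .
$$
So $u^{(t)}\in S^+$ if and only if $t\|S_1S_2\|\le1$. Now $\|S_1S_2\|=1/\sqrt2$, by \eqref{E:norm} and by testing on the constant function. Hence $u^{(\sqrt2)}\in S^+$, while $u^{(2)}\in O^+\setminus S^+$. (The second example is from \cite[Section 6]{MP}, following \cite{D}.)

Suppose that $u^{(\sqrt2)}=\rho(H(z,S))$ with $\rho$ positive, and let $W$ be the contraction $\sqrt2S_1S_2$. The weights of $z_1z_2$ and $z_1^2z_2^2$ are $\frac12$ and $\frac16$, so \eqref{E:coef} gives
$$
\rho(I)=1,\qquad\rho(W)=1,\qquad\rho(W^2)=\tfrac23 .
$$
The first two equations force $\rho((I-W)^*(I-W))=0$. By Cauchy-Schwarz, $\rho(W(I-W))=0$, which contradicts the third. Thus $u^{(\sqrt2)}\in S^+\setminus R^+$.

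Finally, since $u^{(2)}\notin S^+$, Theorem~\ref{T:main} provides $g\in R^+_\R$ and $r<1$ with $\Re Q_r(u^{(2)},g)<0$. If $g$ were the Herglotz integral of a positive measure $\mu$, then \eqref{E:pairing} would give
$$
\Re Q_r(u^{(2)},g)=2\int\Re u^{(2)}(r\zeta)\,d\mu(\zeta)\ge0 .
$$
So $g\in R^+\setminus M^+$.
\end{proof}

\end{document}
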